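\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\EXP}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
{\bf\large Unitary processes with independent increments:\\
a short proof of equivalence with Hudson--Parthasarathy flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sahu, Sch\"urmann and Sinha showed that a minimal Gaussian unitary process
with stationary independent increments and norm-continuous expectation
semigroup is unitarily equivalent to a Hudson--Parthasarathy flow. We give a
short proof, in which one first-order computation yields both the
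equivalence and the minimality of the flow.
\end{abstract}

\section{Introduction}

The quantum stochastic calculus of Hudson and Parthasarathy \cite{HP}
produces unitary processes on $\h\otimes\Gamma$, where $\h$ is an initial
Hilbert space and $\Gamma$ is the symmetric Fock space over
$L^2(\mathbb R_+,\kk)$, as solutions of equations such as
\begin{equation}\label{intro}
dV_t=V_t\Big\{G\,dt+\sum_j L_j\,a_j^\dagger(dt)-\sum_j L_j^*\,a_j(dt)\Big\},
\qquad V_0=1.
\end{equation}
In the vacuum state these Hudson--Parthasarathy (HP) flows have stationary
and independent increments, and one may ask for a converse.

For adapted processes that are already given on Fock space, a converse is
due to Hudson and Lindsay \cite{HL}. Lindsay and Wills \cite{LW} study such
processes through their associated semigroups, which are their compressions
between exponential vectors. For a process on an abstract space
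$\h\otimes\HH$, the Fock space itself has to be found. Sch\"urmann
\cite{Sch} did this for finite-dimensional $\h$. For separable $\h$, Sahu,
Sch\"urmann and Sinha \cite[Theorem 9.4]{SSS} showed that a process
satisfying Assumptions A--D of Section 3 is unitarily equivalent to a
solution of (\ref{intro}) with bounded coefficients. They construct $\kk$
from a kernel on a tensor algebra and prove that the HP flow is minimal, by
induction on the particle number. They then match the vectors that the two
processes create from the vacuum. The method was extended to unbounded
generators in \cite{SS} and to non-stationary increments in \cite{JSS}.

Here we prove the theorem of \cite{SSS}, under the same hypotheses, in a
different order (Theorem \ref{main}). Two expectation semigroups give the
coefficients and an isometry $\Xi:\HH\to\Gamma$. Without knowing that $\Xi$
is onto, we pull the exponential vectors back by $\Xi^*$ and compute the
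matrix elements of the given process $U$ between them, to first order in
time. This gives $\Xi U\Xi^*=V$, and since $V$ is unitary, $\Xi$ must be
onto. The tensor algebra, the semigroups on tensor powers of $\h$ and the
separate proof of minimality are no longer needed. Beyond elementary
operator theory we use two textbook results, Theorems \ref{kraus} and
\ref{hp}.

Several ingredients are borrowed. The filtration, the isometry $\Xi$ and the
use of the Gaussian condition through $(U-1)^*(U-1)=2-U-U^*$ come from
\cite{SSS}; we prove what we need of them. The form of the generator in
Lemma \ref{coef} is Lindblad's \cite{Lin}. Identifying a process by its
associated semigroups is the method of \cite{LW}. The approximation of
exponential vectors by small increments applied to the vacuum appears in the
cyclicity theorem of Franz, Sch\"urmann and Skeide for L\'evy processes on
bialgebras; see \cite{Fr} and \cite{SSV}.

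\section{Notation and Preliminaries}

Inner products are linear in the second variable. We fix a separable Hilbert
space $\h\neq\{0\}$ with orthonormal basis $\{e_j\}$, and we do not
distinguish an operator from its ampliations. For
$A\in\B(\h\otimes\mathcal K)$ define $A(u,v)\in\B(\mathcal K)$ and
$A[\xi,\zeta]\in\B(\h)$ by
\[
\la\xi,A(u,v)\zeta\ra=\la u\otimes\xi,A(v\otimes\zeta)\ra
=\la u,A[\xi,\zeta]v\ra .
\]
The operators $A(u,v)$ are called the \emph{entries} of $A$. Clearly
$A(u,v)^*=A^*(v,u)$, and inserting $\sum_j|e_j\ra\la e_j|=1$ gives the
strongly convergent expansion
\begin{equation}\label{split}
(AB)(u,v)=\sum_j A(u,e_j)B(e_j,v).
\end{equation}
Suppose that $\mathcal K=\mathcal K_1\otimes\mathcal K_2$, that $A$ acts only
on $\h\otimes\mathcal K_1$, and that $B,B'$ act only on
$\h\otimes\mathcal K_2$. Then
\begin{equation}\label{slice}
(B'AB)[\xi_1\otimes\xi_2,\zeta_1\otimes\zeta_2]
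=\big(B'\,A[\xi_1,\zeta_1]\,B\big)[\xi_2,\zeta_2].
\end{equation}
For $B'=1$ the right side is $A[\xi_1,\zeta_1]\,B[\xi_2,\zeta_2]$.

\begin{thm}[Kraus \cite{Kr}]\label{kraus}
Every normal completely positive map on $\B(\h)$ has the form
$x\mapsto L^*(x\otimes1)L$ for some Hilbert space $\kk$ and some
$L\in\B(\h,\h\otimes\kk)$.
\end{thm}

\subsection{Symmetric Fock Space and HP Flows}

Let $\kk$ be a separable Hilbert space with orthonormal basis $\{E_j\}$. The
exponential vectors in $\Gamma=\Gamma(L^2(\mathbb R_+,\kk))$ satisfy
$\la\EXP(f),\EXP(g)\ra=e^{\la f,g\ra}$. Let $\Gamma_{s,t}\subseteq\Gamma$ be
the Fock space over $L^2([s,t),\kk)$, so that
$\Gamma_{r,t}=\Gamma_{r,s}\otimes\Gamma_{s,t}$. For $c\in\kk$ write
$\EXP_{s,t}(c)=\EXP(c1_{[s,t)})$.

Given $L\in\B(\h,\h\otimes\kk)$, define $L_c\in\B(\h)$ and
$\eta(u,v)\in\kk$ by
\[
\la u,L_cv\ra=\la u\otimes c,Lv\ra=\la c,\eta(u,v)\ra .
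\]
Put $L_j=L_{E_j}$, so that $\sum_jL_j^*L_j=L^*L$ strongly. Given also
$H=H^*\in\B(\h)$, put
\begin{equation}\label{gen}
\begin{gathered}
G=iH-\tfrac12L^*L,\qquad G_{c,d}=G+L_c-L_d^*+\la c,d\ra,\\
\mathcal L(x)=G^*x+xG+L^*(x\otimes1)L .
\end{gathered}
\end{equation}

\begin{thm}[\cite{HP,MS,Par}]\label{hp}
The equation
\begin{equation}\label{hpeq}
V_{s,t}=1+\int_s^tV_{s,r}\Big\{G\,dr+\sum_jL_j\,a_j^\dagger(dr)
-\sum_jL_j^*\,a_j(dr)\Big\}
\end{equation}
has a unique unitary solution. The operator $V_{s,t}$ acts only on
$\h\otimes\Gamma_{s,t}$, and $V_{r,t}=V_{r,s}V_{s,t}$. Moreover,
\begin{align}
V_{s,t}[\EXP_{s,t}(c),\EXP_{s,t}(d)]&=e^{(t-s)G_{c,d}},\label{V1}\\
(V_{s,t}^*\,x\,V_{s,t})[\EXP(0),\EXP(0)]&=e^{(t-s)\mathcal L}(x).\label{V2}
\end{align}
\end{thm}

The last two identities solve the linear equations $P'=PG_{c,d}$ and
$Z'=\mathcal L\circ Z$, which the first and second fundamental formulae of
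the calculus give for their left sides.

\section{Unitary processes with stationary and independent increments}

Let $\HH$ be a separable Hilbert space, $\Omega\in\HH$ a unit vector, and
$\omega(X)=\la\Omega,X\Omega\ra$. Let $U_{s,t}$, $0\le s\le t<\infty$, be
unitary operators on $\h\otimes\HH$, and write $U_t=U_{0,t}$.

A \emph{monomial} in $U_{a,b}$ is a finite product of entries of $U_{a,b}$
and $U_{a,b}^*$. An \emph{ordered word} in $[s,t)$ is a product
$X_1\cdots X_n$, where $X_k$ is a monomial in $U_{a_k,b_k}$ and
$s\le a_1\le b_1\le a_2\le\dots\le b_n\le t$. Let $\mathcal S_{s,t}$ be the
set of ordered words in $[s,t)$ of the special form
\begin{equation}\label{word}
U_{a_1,b_1}(u_1,v_1)\cdots U_{a_n,b_n}(u_n,v_n).
\end{equation}
We allow $t=\infty$ here, the $b_k$ being finite. The hypotheses of
\cite{SSS}, which we assume from now on, are as follows.

\medskip\noindent{\bf Assumption A}
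\begin{description}
\item[A1 (Evolution)] $U_{r,s}U_{s,t}=U_{r,t}$ for $r\le s\le t$.
\item[A2 (Independence)] Let $[s_1,t_1)$ and $[s_2,t_2)$ be disjoint.\\
(a) The entries of $U_{s_1,t_1}$ commute with those of $U_{s_2,t_2}$ and
$U_{s_2,t_2}^*$.\\
(b) $\omega(XY)=\omega(X)\omega(Y)$ for ordered words $X$ in $[s_1,t_1)$ and
$Y$ in $[s_2,t_2)$.
\item[A3 (Stationarity)] The value of $\omega$ on a monomial in $U_{s,t}$ is
unchanged when $U_{s,t}$ is replaced by $U_{t-s}$.
\item[Assumption B (Uniform continuity)]
$\|U_t[\Omega,\Omega]-1\|\to0$ as $t\downarrow0$.
\item[Assumption C (Gaussian condition)] For all $u_i,v_i\in\h$, and with
each $W_i$ equal to $U_t-1$ or to $U_t^*-1$,
\[
\omega\big(W_1(u_1,v_1)W_2(u_2,v_2)W_3(u_3,v_3)\big)=o(t)
\qquad(t\downarrow0).
\]
\item[Assumption D (Minimality)] $\mathcal S_{0,\infty}\Omega$ is total in
$\HH$.
\end{description}

By A1 we have $U_{s,s}=1$, so $1\in\mathcal S_{s,t}$. By A1 and
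(\ref{split}), an entry of $U_{r,t}$ or $U_{r,t}^*$ can be expanded at any
intermediate time. We refer to this as \emph{splitting}.

\section{Filtration}

Let $\HH_{s,t}$ be the closed span of $\mathcal S_{s,t}\Omega$. Thus
$\HH_{0,\infty}=\HH$ by Assumption D.

\begin{lema}\label{filt}
For $r\le s\le t\le\infty$, the map $X\Omega\otimes Y\Omega\mapsto XY\Omega$,
where $X\in\mathcal S_{r,s}$ and $Y\in\mathcal S_{s,t}$, identifies
$\HH_{r,s}\otimes\HH_{s,t}$ with $\HH_{r,t}$. In the resulting decomposition
$\HH=\HH_{0,s}\otimes\HH_{s,t}\otimes\HH_{t,\infty}$, $t<\infty$, the
operator $U_{s,t}$ acts only on $\h\otimes\HH_{s,t}$.
\end{lema}

\begin{proof}
Let $\mathcal A_{s,t}$ be the von Neumann algebra generated by
$\mathcal S_{s,t}$. A product of generators and their adjoints can be split
at all the times that occur in it, and the resulting terms can be put in
order by A2(a). So the ordered words in $[s,t)$ span a weakly dense subspace
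of $\mathcal A_{s,t}$. By A2 and the separate weak continuity of
multiplication, $\mathcal A_{r,s}$ commutes with $\mathcal A_{s,t}$, and
$\omega(XY)=\omega(X)\omega(Y)$ for $X\in\mathcal A_{r,s}$,
$Y\in\mathcal A_{s,t}$.

The map in the statement is therefore isometric, and splitting at $s$ shows
that it is onto. For an entry $A$ of $U_{s,t}$, and for
$X,X'\in\mathcal S_{0,s}$, $Y,Y'\in\mathcal S_{s,t}$,
$W,W'\in\mathcal S_{t,\infty}$, we also get
\[
\la XYW\Omega,A\,X'Y'W'\Omega\ra
=\la X\Omega,X'\Omega\ra\,\la Y\Omega,AY'\Omega\ra\,\la W\Omega,W'\Omega\ra .
\]
Hence $U_{s,t}$ is the ampliation of its compression to
$\h\otimes\HH_{s,t}$.
\end{proof}

\section{Expectation semigroups}

Put $T_t=U_t[\Omega,\Omega]$ and $Z_t(x)=(U_t^*xU_t)[\Omega,\Omega]$ for
$x\in\B(\h)$. By A3,
\begin{equation}\label{TZ}
\begin{gathered}
\la\Omega,U_{s,s+t}(u,v)\Omega\ra=\la u,T_tv\ra,\\
\la U_{s,s+t}(u,v)\Omega,U_{s,s+t}(p,w)\Omega\ra
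=\la v,Z_t(|u\ra\la p|)w\ra .
\end{gathered}
\end{equation}
A normal map is determined by its values on rank-one operators. So
$U_{s,s+t}$ may replace $U_t$ in the definitions of both $T_t$ and $Z_t$. It
then follows from A1, Lemma \ref{filt} and (\ref{slice}) that $T$ and $Z$
are semigroups.

\begin{lema}\label{coef}
There are a separable Hilbert space $\kk$ and bounded operators $H=H^*$ and
$L:\h\to\h\otimes\kk$ such that, in the notation (\ref{gen}), $T_t=e^{tG}$
and $Z_t=e^{t\mathcal L}$. The span $\kk_0$ of the vectors $\eta(u,v)$ is
dense in $\kk$, and for each $s\geq0$
\begin{equation}\label{gram}
\lim_{t\downarrow0}\frac1t
\big\la(U_{s,s+t}-1)(u,v)\Omega,(U_{s,s+t}-1)(p,w)\Omega\big\ra
=\la\eta(u,v),\eta(p,w)\ra .
\end{equation}
\end{lema}

\begin{proof}
By Assumption B, $T_t=e^{tG}$ with $G$ bounded. The map
\begin{align*}
\Psi_t(x)&=\big((U_t-1)^*x(U_t-1)\big)[\Omega,\Omega]\\
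&=Z_t(x)-x-(T_t-1)^*x-x(T_t-1)
\end{align*}
is normal and completely positive, with norm
$\|\Psi_t(1)\|=\|2-T_t-T_t^*\|=O(t)$. Hence $Z$ is norm continuous and has a
bounded generator $\mathcal L$. It follows that $\Psi_t/t$ converges in norm
to the map $\Psi(x)=\mathcal L(x)-G^*x-xG$, which is therefore normal and
completely positive. By Theorem \ref{kraus}, $\Psi(x)=L^*(x\otimes1)L$.

Taking $x=1$ gives $L^*L=-G-G^*$, so $G=iH-\frac12L^*L$ with $H=H^*$. Taking
$x=|u\ra\la p|$ and using A3 gives (\ref{gram}). Finally,
$Lv=\sum_je_j\otimes\eta(e_j,v)$, so we may replace $\kk$ by the closure of
$\kk_0$. This space is separable, since the vectors $\eta(e_i,e_j)$ are
total in it.
\end{proof}

By (\ref{gram}), $\kk$, $H$ and the $L_j$ are the noise space and the
coefficients of \cite{SSS}. The $L_j$ are linearly independent, in the sense
that $L_c=0$ forces $c\perp\kk_0$ and hence $c=0$.

\section{Embedding in Fock space}

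Let $V$ be the HP flow (\ref{hpeq}) with the coefficients of Lemma
\ref{coef}. For an expression $X$ of the form (\ref{word}), let
$\widetilde X$ be the same expression with $V$ in place of $U$.

\begin{lema}\label{emb}
The rule $\Xi X\Omega=\widetilde X\EXP(0)$ defines an isometry
$\Xi:\HH\to\Gamma$. Its restrictions $\Xi_{s,t}:\HH_{s,t}\to\Gamma_{s,t}$
satisfy $\Xi_{r,t}=\Xi_{r,s}\otimes\Xi_{s,t}$.
\end{lema}

\begin{proof}
We must show that
$\la X\Omega,Y\Omega\ra=\la\widetilde X\EXP(0),\widetilde Y\EXP(0)\ra$.
Split $X$ and $Y$ at all the times $t_0<\dots<t_n$ that occur in either of
them. The same expansions hold for $V$. So we may assume that
$X=X_1\cdots X_n$ and $Y=Y_1\cdots Y_n$, where each of $X_i,Y_i$ is $1$ or
an entry of $U_{t_{i-1},t_i}$. Both inner products then factorize over $i$.
The corresponding factors agree, because (\ref{V1}) with $c=d=0$ and
(\ref{V2}) show that (\ref{TZ}) holds also for $V$ and $\EXP(0)$.

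For $X\in\mathcal S_{r,s}$ and $Y\in\mathcal S_{s,t}$ we have
$\widetilde X\widetilde Y\EXP(0)=\widetilde X\EXP(0)\otimes\widetilde
Y\EXP(0)\in\Gamma_{r,s}\otimes\Gamma_{s,t}$, which gives the last assertion.
\end{proof}

We do not yet know that $\Xi$ is onto. Nevertheless we can define
\[
\varepsilon_{s,t}(c)=\Xi_{s,t}^*\,\EXP_{s,t}(c)\in\HH_{s,t},
\]
and Lemma \ref{emb} gives
$\varepsilon_{r,t}(c)=\varepsilon_{r,s}(c)\otimes\varepsilon_{s,t}(c)$.

\section{Unitary Equivalence}

For $s\ge0$ and $\delta>0$ we abbreviate $U=U_{s,s+\delta}$ and
$\xi_c=\varepsilon_{s,s+\delta}(c)-\Omega$. Since $\Xi\Omega=\EXP(0)$, we
have $\xi_c=\Xi_{s,s+\delta}^*(\EXP_{s,s+\delta}(c)-\EXP(0))$. Therefore
\begin{equation}\label{xi}
\xi_c\perp\Omega,\qquad\|\xi_c\|^2\le e^{\delta\|c\|^2}-1 .
\end{equation}

\begin{lema}\label{short}
Fix $s\ge0$, $c,d\in\kk_0$ and $v\in\h$. As $\delta\downarrow0$,
\begin{description}
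\item[(i)] $U[\xi_c,\Omega]=\delta L_c+o(\delta)$;
\item[(ii)] $\la\xi_d,\xi_c\ra=\delta\la d,c\ra+o(\delta)$;
\item[(iii)] $\|(U-1)(v\otimes\xi_c)\|=o(\sqrt\delta)$.
\end{description}
\end{lema}

\begin{proof}
{\bf(i)} By definition, $\Xi\,U(u,v)\Omega=V_{s,s+\delta}(u,v)\EXP(0)$. With
(\ref{V1}) this gives
\[
U[\xi_c,\Omega]=V_{s,s+\delta}[\EXP_{s,s+\delta}(c)-\EXP(0),\EXP(0)]
=e^{\delta(G+L_c)}-e^{\delta G}.
\]

{\bf(ii)} Write $c$ as a finite sum $\sum_i\eta(p_i,w_i)$, and put
$b=\sum_i(U-1)(p_i,w_i)\Omega$. By (\ref{gram}),
$\|b\|^2=\delta\|c\|^2+o(\delta)$. By (i) and $\xi_d\perp\Omega$,
\begin{equation}\label{pair}
\la\xi_d,b\ra=\delta\sum_i\la p_i,L_dw_i\ra+o(\delta)
=\delta\la d,c\ra+o(\delta).
\end{equation}
Taking $d=c$ and using (\ref{xi}), we obtain
\begin{equation}\label{close}
\|\xi_c-b\|^2\le\delta\|c\|^2-2\delta\|c\|^2+\delta\|c\|^2+o(\delta)
=o(\delta).
\end{equation}
Since $\|\xi_d\|=O(\sqrt\delta)$, (ii) follows from (\ref{pair}) and
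(\ref{close}).

{\bf(iii)} By (\ref{close}) and the triangle inequality, it suffices to
prove (iii) with $\xi_c$ replaced by $\beta=(U-1)(p,w)\Omega$. As $U$ is
unitary,
\[
\|(U-1)(v\otimes\beta)\|^2
=-2\operatorname{Re}\,\omega\big((U^*-1)(w,p)\,(U-1)(v,v)\,(U-1)(p,w)\big).
\]
This is $o(\delta)$ by A3 and Assumption C.
\end{proof}

\begin{lema}\label{assoc}
For $c,d\in\kk_0$ and $s\le t$,
\[
U_{s,t}[\varepsilon_{s,t}(c),\varepsilon_{s,t}(d)]=e^{(t-s)G_{c,d}} .
\]
\end{lema}

\begin{proof}
Denote the left side by $Q_{s,t}$. By A1, Lemma \ref{filt} and
(\ref{slice}), $Q_{r,t}=Q_{r,s}Q_{s,t}$. Also
\begin{equation}\label{Q}
Q_{s,s+\delta}=T_\delta+U[\xi_c,\Omega]+U[\Omega+\xi_c,\xi_d].
\end{equation}
By (\ref{xi}), $\|Q_{s,s+\delta}-1\|=O(\sqrt\delta)$ uniformly in $s$. As
$Q$ is locally bounded, $t\mapsto Q_{s,t}$ is norm continuous.

We now expand the last term of (\ref{Q}). Fix $u,v\in\h$ and put
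\[
\theta=u\otimes\xi_c-(U-1)(u\otimes\Omega).
\]
Then $\|\theta\|=O(\sqrt\delta)$, by (\ref{xi}) and the identity
$\|(U-1)(u\otimes\Omega)\|^2=2\operatorname{Re}\la u,(1-T_\delta)u\ra$. We
have $u\otimes(\Omega+\xi_c)=\theta+U(u\otimes\Omega)$, and
$U(u\otimes\Omega)\perp U(v\otimes\xi_d)$ because $\Omega\perp\xi_d$. Using
first part (iii) and then parts (i) and (ii) of Lemma \ref{short}, we get
\begin{align*}
\la u,U[\Omega+\xi_c,\xi_d]v\ra
&=\la\theta,U(v\otimes\xi_d)\ra
=\la\theta,v\otimes\xi_d\ra+o(\delta)\\
&=\la u,v\ra\la\xi_c,\xi_d\ra-\la U[\xi_d,\Omega]u,v\ra+o(\delta)\\
&=\delta\,\big\la u,(\la c,d\ra-L_d^*)v\big\ra+o(\delta).
\end{align*}
The other two terms of (\ref{Q}) add up to $1+\delta(G+L_c)+o(\delta)$.
Hence, for all $s,u,v$,
\[
\la u,Q_{s,s+\delta}v\ra=\la u,(1+\delta G_{c,d})v\ra+o(\delta).
\]

Since $Q_{s,t+\delta}=Q_{s,t}Q_{t,t+\delta}$, the map $t\mapsto Q_{s,t}$ has
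weak right derivative $Q_{s,t}G_{c,d}$. So the continuous function
$t\mapsto\la u,Q_{s,t}e^{-(t-s)G_{c,d}}v\ra$ has right derivative zero
everywhere on $[s,\infty)$. It is therefore constant, equal to $\la u,v\ra$.
\end{proof}

\begin{thm}\label{main}
Let $\{U_{s,t}\}$ satisfy Assumptions A, B, C and D. Then there are a
separable Hilbert space $\kk$, bounded operators $H=H^*$ and
$L:\h\to\h\otimes\kk$, and a unitary
$\Xi:\HH\to\Gamma(L^2(\mathbb R_+,\kk))$ with $\Xi\Omega=\EXP(0)$, such that
the solution $V$ of (\ref{hpeq}) satisfies
\[
U_{s,t}=(1_\h\otimes\Xi)^*\,V_{s,t}\,(1_\h\otimes\Xi),
\qquad 0\le s\le t<\infty .
\]
The flow $V$ is minimal, that is, the vectors $\widetilde X\EXP(0)$ are
total in $\Gamma$.
\end{thm}

\begin{proof}
Take $\kk,H,L$ from Lemma \ref{coef} and $\Xi$ from Lemma \ref{emb}. Let
$s=t_0<\dots<t_n=t$, and let $f,g$ be the step functions on $[s,t)$ with
values $c_i,d_i\in\kk_0$ on $[t_{i-1},t_i)$. Then
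$\Xi_{s,t}^*\EXP(f)=\bigotimes_i\varepsilon_{t_{i-1},t_i}(c_i)$, and
likewise for $g$. By the evolution property of $U$ and $V$, together with
(\ref{slice}), Lemma \ref{assoc} and (\ref{V1}),
\begin{align*}
(\Xi_{s,t}U_{s,t}\Xi_{s,t}^*)[\EXP(f),\EXP(g)]
&=e^{(t_1-t_0)G_{c_1,d_1}}\cdots e^{(t_n-t_{n-1})G_{c_n,d_n}}\\
&=V_{s,t}[\EXP(f),\EXP(g)].
\end{align*}
Such step functions are dense in $L^2([s,t),\kk)$, so their exponential
vectors are total in $\Gamma_{s,t}$. Thus
\begin{equation}\label{final}
\Xi_{s,t}U_{s,t}\Xi_{s,t}^*=V_{s,t}\qquad\text{on }\h\otimes\Gamma_{s,t}.
\end{equation}

The right side of (\ref{final}) is onto, so $\Xi_{s,t}$ is onto. The closed
range of $\Xi$ therefore contains every $\Gamma_{0,t}$. Hence $\Xi$ is
unitary, and this is also the minimality of $V$. Finally,
$\Xi=\Xi_{0,s}\otimes\Xi_{s,t}\otimes\Xi_{t,\infty}$ with all three factors
unitary, so (\ref{final}) gives $\Xi U_{s,t}\Xi^*=V_{s,t}$ on
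$\h\otimes\Gamma$.
\end{proof}

\begin{rmrk}
Assumption C was used only in Lemma \ref{short}(iii). Its role is to give
the relation $\Xi U_t(u,v)=V_t(u,v)\Xi$, which is stated without argument in
the proof of \cite[Theorem 9.4]{SSS}. This relation does not follow from the
construction of $\Xi$ alone. For example, let $\h=\mathbb C$ and
$U_{s,t}=(-1)^{N_t-N_s}$ on the $L^2$-space of a Poisson process $N$ of rate
one, with $\Omega=1$. Assumptions A, B and D hold, so Sections 4--6 apply.
Here $T_t=e^{-2t}$, and $V_t$ is a Weyl operator with
$\la\EXP(0),V_t^2\EXP(0)\ra=e^{-8t}$, whereas $U_t^2=1$.
\end{rmrk}

\end{document}
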